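\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\gcm}{\,\mathrm{g/cm^{2}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm{E}}
\newcommand{\M}{\mathcal{M}}
\begin{document}

\title{Model-Independent Signatures of Strongly Interacting Neutrinos in Orbiting Detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations of a precociously unified model indicate that about 100 air showers can separate strongly interacting neutrinos from protons. We show that no model of the neutrino shower is needed. A lower bound $\lambda$ on the interaction length gives exact confidence limits on the number of such showers, for any cascade, any accompanying composition and any known acceptance. Take $\lambda=80\gcm$ and ordinary shower maxima with a Gumbel distribution of width 51 or $34\gcm$. Then 82 or 32 events, respectively, separate them from all anomalous models at once, with both error probabilities below 5\%. We also find the optimal error exponent for every anomalous fraction, and the optimal power for small fractions. If the ordinary maxima have tail length $\Lambda<\lambda$, the smallest fraction excluded by $n$ events falls as $n^{-(1-\Lambda/\lambda)}$, times a slowly varying factor that we determine. For $\lambda\ge2\Lambda$, exact simulations of both kinds of shower would not improve this exponent.
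\end{abstract}

\section{Introduction}

Fluorescence detectors now measure the depth of shower maximum, $X_{max}$, up to about $10^{20}$~eV. The distribution narrows with energy, which points to increasingly heavy primaries~\cite{auger14,auger26}. An orbiting detector such as POEMMA would greatly enlarge the sample~\cite{poemma}. One may then ask what fraction of these events, if any, is due to an exotic primary.

Domokos, Kovesi-Domokos, Burgett and Wrinkle~\cite{dkbw} studied such a primary: a neutrino that interacts strongly above a low string scale. They simulated the resulting ``anomalous'' showers for half the proton cross section, with equal numbers of quarks and leptons produced above threshold. They found that the mean and variance of $X_{max}$ separate a pure anomalous sample from a pure proton sample after about 100 events. No error probabilities were attached to this number.

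Other models of the interaction give different showers~\cite{kp,anch,jain}, and the scenario has also been fitted to the energy spectrum~\cite{art}. Among methods based on $X_{max}$, the fit to the exponential tail~\cite{augerxs} needs simulations to relate the slope to a cross section. Shaham and Piran~\cite{sp} bound the fraction of one species in an otherwise arbitrary flux, using two moments and a simulation of that species. Without the simulation, their argument reduces to
\begin{equation}
\eps\le \sigma^{2}(X_{max})/\lambda^{2}, \label{floor}
\end{equation}
where $\eps$ is the fraction and $\lambda$ its interaction length. This bound does not tend to zero as data accumulate.

An analysis of a large sample should therefore meet two requirements.
\begin{itemize}
\item Its confidence level should be correct for every string scale, every model of the cascade and every composition of the remaining flux.
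\item Its sensitivity should grow with exposure as fast as that of any other method meeting the first requirement.
\end{itemize}
We give such an analysis. Events are taken to be independent, and two assumptions are made about the anomalous ones.
\begin{itemize}
\item The depth $X_{1}$ of the first interaction is exponentially distributed with mean at least $\lambda$. A proton of $10^{20}$~eV has a mean free path of about $40\gcm$~\cite{kp}, so the case studied in ref.~\cite{dkbw} is $\lambda\approx80\gcm$.
\item The measured maximum is $X=X_{1}+Y$. The delay $Y$ includes the cascade and the measurement error. For a given primary and track it is independent of $X_{1}$, and its distribution is arbitrary.
\end{itemize}

Several statistical ideas used below are due to others. Limits in the presence of an unknown background were developed by Yellin~\cite{yellin}, for a signal of known shape. It is known that adding an independent variable to an exponential one increases dispersion, and hence spacings~\cite{lt,bart}. Arias-Castro and Jiang~\cite{acj}, extending ref.~\cite{ps}, identify the largest monotone component of a mixture and bound its weight with a confidence band for the density. Wang and Ramdas~\cite{wr} give the log-optimal test of a purely monotone density, which underlies the case $\eps=1$ of Theorem~\ref{exponent}. Clipping a likelihood ratio to allow for contamination goes back to Huber~\cite{huber}; see also ref.~\cite{sr}. To our knowledge, the exact shower limits, the explicit solution for $\eps<1$ and the sharp sensitivity of Theorem~\ref{sharp} are new.

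The next section derives the limits, the sample sizes and their optimality. All results are analytic. The last section discusses their use in an experiment and their limitations.

\section{The analysis and its results}

\subsection{The reduced depth}

Suppose that an event is recorded with probability $A(X)B$. The acceptance $A$ is known and may depend on the track, for instance on its impact parameter. The factor $B$ may depend on any property of the shower that is independent of $X_{1}$. To each recorded event we assign the reduced depth
\begin{equation}
U=\frac1\lambda\int_{X}^{\infty}A(x)\,e^{-x/\lambda}\,dx .
\end{equation}
For $A\equiv1$ this is $U=e^{-X/\lambda}$. Deep showers have small $U$.

\begin{lemma}\label{mono}
For a recorded anomalous event, $U$ has a nonincreasing density on $(0,\infty)$. Conversely, for $A\equiv1$ every nonincreasing density arises from some distribution of the delay.
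\end{lemma}

\begin{proof}
Fix the track, $Y$, $B$ and the actual interaction length $\lambda'\ge\lambda$. The density of a recorded $X$ is proportional to $A(x)e^{-x/\lambda'}$ for $x>Y$, and vanishes for $x<Y$. Since $|du|=A(x)e^{-x/\lambda}dx/\lambda$, the density of $U$ is proportional to $e^{x(1/\lambda-1/\lambda')}\,\mathbf 1_{x>Y}$. This is nondecreasing in $x$, hence nonincreasing in $u$. Averaging over the fixed quantities preserves the property.

By Khinchin's theorem, a variable with nonincreasing density can be written as $\theta V$, with $V$ uniform on $(0,1)$ and independent of $\theta$. For the converse, take $X_{1}=-\lambda\ln V$ and $Y=-\lambda\ln\theta$.
\end{proof}

The distribution function $F$ of an anomalous $U$ is thus concave, and
\begin{equation}
F(ru)\ge rF(u),\qquad 0\le r\le1. \label{star}
\end{equation}
The hypothesis that at least a fraction $\eps$ of the recorded events is anomalous corresponds to the class
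\[
\M_{\eps}=\{\eps G+(1-\eps)H:\ G\text{ has a nonincreasing density},\ H\text{ is arbitrary}\}.
\]
A test has \emph{level} $\alpha$ if it rejects with probability at most $\alpha$ under every member of $\M_{\eps}$. Its \emph{power}, $1-\beta$, is the probability of rejection when the events follow the distribution $P$ of ordinary showers. We write $p$ for the density of $U$ under $P$.

Statements about level hold for any known acceptance. For statements about power and optimality we set $A\equiv1$ and consider all tests based on the measured maxima.

\subsection{Exact limits on anomalous showers}

Order the $n$ events by decreasing $U$, and let $U_{*}$ be the $j$-th value. For a nonincreasing function $\phi\ge0$ on $(0,1]$, define
\begin{equation}
T=\sum\phi(U_{i}/U_{*}),\label{T}
\end{equation}
where the sum runs over the remaining $n-j$ events.

\begin{theorem}\label{exact}
Suppose that $K>j$ of the events are anomalous, not necessarily with the same distribution, and that the others are arbitrary. Let $V_{1},V_{2},\dots$ be independent and uniform on $(0,1)$. Then, for every $z$,
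\[
\Pr(T\le z)\le\Pr\Big(\sum_{l=1}^{K-j}\phi(V_{l})\le z\Big).
\]
Equality holds if all events are anomalous, with interaction length $\lambda$ and a common delay and acceptance.
\end{theorem}

\begin{proof}
Condition on the values of all non-anomalous events, and on the labels and values of the first $j$ events in the ordering. At least $K-j$ anomalous events remain. The condition imposes only $U_{i}<U_{*}$ on each of them, so they are still independent. By (\ref{star}), $U_{i}/U_{*}\le r$ with conditional probability $F_{i}(rU_{*})/F_{i}(U_{*})\ge r$. These ratios can therefore be coupled to independent uniform variables so that $U_{i}/U_{*}\le V_{i}$, and then $\phi(U_{i}/U_{*})\ge\phi(V_{i})$. The other terms of $T$ are nonnegative. In the case of equality the $U_{i}$ are uniform on a common interval, and the $n-j$ ratios are exactly independent and uniform.
\end{proof}

Two choices of $\phi$ are particularly simple.

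\medskip\noindent\textbf{The range limit.} Take $j=1$ and $\phi(x)=\mathbf 1_{x<r}$. The ratio $\hat r=U_{min}/U_{max}$ then satisfies $\Pr(\hat r\ge r)\le(1-r)^{K-1}$. Hence, with confidence at least $1-\alpha$,
\begin{equation}
K\le1+\frac{\ln\alpha}{\ln(1-\hat r)} . \label{range}
\end{equation}
For $A\equiv1$ we have $\hat r=e^{-R/\lambda}$, where $R$ is the distance between the deepest and the shallowest maximum. For example, let $\lambda=80\gcm$ and $R=120\gcm$. Then at most 12 showers are anomalous at 95\% confidence, however large the sample.

\medskip\noindent\textbf{The half-sample test.} To test a purely anomalous flux, take $n=2m$, $j=m$ and $\phi(x)=\ln(1/x)$. For $A\equiv1$, $\lambda T$ is the total depth by which the $m$ deepest maxima exceed the next one; this is Hill's tail statistic~\cite{hill}. The comparison variable has a Gamma$(m)$ distribution. The rule
\begin{equation}
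\text{reject if}\quad 2T\le\chi^{2}_{2m}(\alpha) \label{half}
\end{equation}
therefore has level $\alpha$, where $\chi^{2}_{2m}(\alpha)$ is the lower $\alpha$-quantile of the $\chi^{2}$ distribution with $2m$ degrees of freedom.

\subsection{Sample sizes}

To quote numbers we need a benchmark for the ordinary showers. We use the Gumbel law
\[
\Pr(X\le x)=\exp\big(-e^{-(x-\mu)/\Lambda}\big),\qquad \sigma=\pi\Lambda/\sqrt6,\qquad a=\lambda/\Lambda .
\]
Up to an irrelevant scale, $W=U^{a}$ is then a standard exponential variable, and $p(u)=au^{a-1}e^{-u^{a}}$. The benchmark affects only the power of a test.

Simulated proton showers at $10^{20}$~eV have $\sigma=53$--$60\gcm$~\cite{poemma}, which for $\lambda=80\gcm$ means $a$ slightly below 2. The width observed at the highest energies is of order $30\gcm$~\cite{auger14}, which means $a$ between 3 and 4. For $a\le1$ the density $p$ is itself decreasing, so by Lemma~\ref{mono} no model-independent separation exists.

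\begin{proposition}\label{power}
For Gumbel showers and $m\ge2$, the test (\ref{half}) fails to reject with probability
\begin{equation}
\beta\le\frac{1.3}{\sqrt{m-1}}\,\exp\Big(0.3426\,m-\frac a8\,\chi^{2}_{2m}(\alpha)\Big). \label{beta}
\end{equation}
The ratio in the range limit satisfies
\begin{equation}
\Pr(\hat r\ge r)=\prod_{k=1}^{n-1}\Big(1+\frac qk\Big)^{-1}\ge\exp\Big(-q\sum_{k=1}^{n-1}\frac1k\Big),\qquad q=\frac{n\,r^{a}}{1-r^{a}} . \label{rangepower}
\end{equation}
\end{proposition}

\begin{proof}
The successive gaps of $n$ ordered standard exponential variables are distributed as $E_{n}/n,\dots,E_{1}/1$, with independent standard exponentials $E_{k}$. The event $\hat r\ge r$ is then $E_{n}\ge q\sum_{k<n}E_{k}/k$, which gives (\ref{rangepower}).

For (\ref{beta}), note that $W_{*}=U_{*}^{a}=\sum_{k=m}^{2m}E_{k}/k$. Given $W_{*}=w$, the $m$ smaller values are $wy_{i}$, where the $y_{i}$ are independent with density proportional to $e^{-wy}$ on $(0,1)$. Put $L=aT=\sum_{i}\ln(1/y_{i})$.

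The density of $y_{i}$ is decreasing. Khinchin's theorem thus gives $L=\Gamma+L'$, where $\Gamma$ is Gamma$(m)$ and independent of $L'$. Let $h$ be the Gamma$(m)$ density with rate $3/4$. Stirling's formula gives $h\le\frac34[2\pi(m-1)]^{-1/2}$, so for every real $x$,
\[
\Pr(\Gamma>x)=\Big(\frac43\Big)^{m}\int_{x}^{\infty}e^{-y/4}h(y)\,dy\le\frac{3\,e^{-x/4}}{\sqrt{2\pi(m-1)}}\;\E e^{\Gamma/4}.
\]
Replacing $x$ by $x-L'$ and averaging, we obtain
\begin{equation}
\Pr(L>x)\le\frac{3\,e^{-x/4}}{\sqrt{2\pi(m-1)}}\;\E e^{L/4}. \label{tilt}
\end{equation}

It remains to bound $\E e^{L/4}$. Repeated integration by parts gives
\[
\E[y^{-1/4}\mid w]=\frac43\,\frac{\sum_{k\ge0}f_{k}w^{k}/(k+1)!}{\sum_{k\ge0}w^{k}/(k+1)!},\qquad f_{k}=\prod_{i=1}^{k}\frac{i+1}{i+3/4}.
\]
The denominator multiplied by $e^{w/13}$ equals $\sum_{k}g_{k}w^{k}/(k+1)!$, where $g_{k}=(14^{k+1}-1)/13^{k+1}$. We have
\[
f_{0}=g_{0}=1,\qquad f_{1}=\tfrac87<\tfrac{15}{13}=g_{1},\qquad f_{2}=\tfrac{96}{77}<\tfrac{2743}{2197}=g_{2}.
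\]
For $k\ge3$, $f_{k}/f_{k-1}\le\frac{16}{15}<\frac{14}{13}\le g_{k}/g_{k-1}$. Hence $f_{k}\le g_{k}$ for all $k$, and $\E[y^{-1/4}\mid w]\le\frac43e^{w/13}$. It follows that
\[
\E e^{L/4}\le\Big(\frac43\Big)^{m}\prod_{k=m}^{2m}\Big(1-\frac m{13k}\Big)^{-1}\le\frac{13}{12}\Big(\frac43\Big)^{m}e^{mI},
\]
where $I=-\int_{1}^{2}\ln(1-\frac1{13x})\,dx<0.0549$. Insert this in (\ref{tilt}) with $x=a\chi^{2}_{2m}(\alpha)/2$, and use $\ln\frac43<0.2877$ and $13/(4\sqrt{2\pi})<1.3$.
\end{proof}

Table~\ref{sizes} lists the resulting sample sizes. With 100 events and $a=2$, we have $\chi^{2}_{100}(0.05)=77.93$ and $\beta<0.018$. At this width, the sample that ref.~\cite{dkbw} proposed for one family of simulated showers suffices against every cascade with $\lambda\ge80\gcm$. For $a=4$ the range limit does better than the half-sample test: by (\ref{rangepower}), 17 events give $\alpha,\beta\le0.05$.

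\begin{table}[tb]
\centering
\begin{tabular}{cc|ccc|cc}
\hline
$a$ & $\sigma$ (g/cm$^{2}$) & $n$ sufficient & $\chi^{2}_{n}(0.05)$ & bound on $\beta$ & $D(1)$ & $n$ necessary\\
\hline
1.75 & 59 & 150 & 122.69 & 0.049 & 0.038 & 70\\
2 & 51 & 82 & 62.13 & 0.047 & 0.066 & 41\\
3 & 34 & 32 & 20.07 & 0.044 & 0.20 & 14\\
4 & 26 & 22 & 12.34 & 0.038 & 0.34 & 8\\
\hline
\end{tabular}
\caption{Events needed to separate Gumbel showers from all purely anomalous fluxes with $\alpha,\beta\le0.05$. The widths refer to $\lambda=80\gcm$. The middle columns follow from (\ref{beta}). The last two follow from (\ref{necessary}) and (\ref{D1}); the necessary number applies to every test.}
\label{sizes}
\end{table}

\subsection{The optimal test for a given fraction}

We next find how fast any test can accumulate evidence against $\M_{\eps}$. Assume that $p$ is continuous, vanishes at $u=0$, increases strictly to a maximum $p_{max}$ and then decreases strictly. This includes the Gumbel law with $a>1$.

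For $0<c\le p_{max}$, let $u_{-}\le u_{+}$ be the solutions of $p(u)=c$, and put $p_{c}=\min(p,c)$. The function $\psi(u)=up_{c}(u)-\int_{0}^{u}p_{c}$ satisfies $d\psi=u\,dp_{c}$. It is positive on $(0,u_{+}]$ and then decreases strictly to a negative limit. It therefore has a unique positive zero $u_{1}>u_{+}$. Define
\[
b=p(u_{1}),\qquad \rho=c/b>1,\qquad \Delta=\int(p-p_{c})\,du,
\]
and choose $c$ so that
\begin{equation}
\eps=\frac{\rho(1-\Delta)}{\rho(1-\Delta)+\Delta}. \label{choosec}
\end{equation}

Such a $c$ exists for every $\eps\in(0,1]$. The right side of (\ref{choosec}) is continuous in $c$ and equals 1 at $c=p_{max}$. Also, $bu_{1}=\int_{0}^{u_{1}}p_{c}\ge c(u_{+}-u_{-})+b(u_{1}-u_{+})$, so $\rho\le u_{+}/(u_{+}-u_{-})$. As $c\to0$ this gives $\rho\to1$, while $\Delta\to1$, and the right side tends to 0.

Finally, put $N=\eps+(1-\eps)\rho$ and
\[
\ell(u)=\begin{cases}p_{c}(u)/b,&u\le u_{1},\\ 1,&u>u_{1},\end{cases}
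\qquad\quad
D(\eps)=\int_{0}^{u_{1}}p\ln\frac{p_{c}}b\,du-\ln N .
\]

\begin{theorem}\label{exponent}
The test that rejects when $\prod_{i}\ell(U_{i})\ge N^{n}/\alpha$ has level $\alpha$ for every $n$. The number $D(\eps)$ is positive and is the optimal error exponent. That is, for $\alpha=e^{-nd}$ with $d<D(\eps)$ the power of this test tends to 1, while for $d>D(\eps)$ the power of every level $\alpha$ test tends to 0. At finite $n$, every test with $\alpha+\beta<1$ obeys
\begin{equation}
nD(\eps)\ge(1-\beta)\ln\frac{1-\beta}\alpha+\beta\ln\frac\beta{1-\alpha}. \label{necessary}
\end{equation}
\end{theorem}

\begin{proof}
The average of $p_{c}$ over $(0,\theta)$ has derivative $\psi(\theta)/\theta^{2}$. It thus increases for $\theta<u_{1}$, and it equals $b$ at $u_{1}$. Hence the average of $\ell$ over any interval $(0,\theta)$ is at most 1. A nonincreasing density $G$ is a mixture of uniform densities on such intervals, so $\E_{G}\ell\le1$. Since $\ell\le\rho$ everywhere, $\E_{Q}\ell\le N$ for all $Q\in\M_{\eps}$. Markov's inequality gives the level. Under $P$ the mean of $\ln(\ell/N)$ is $D(\eps)$, so the law of large numbers gives the power.

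For the converse, consider $q_{*}=Np/\ell$. Let $\bar g=b$ on $(0,u_{1}]$ and $\bar g=p$ beyond $u_{1}$. Then
\[
q_{*}=N\bar g+\frac N\rho\,(p-p_{c}).
\]
The function $\bar g$ is nonincreasing, and its integral is $\int p_{c}=1-\Delta$ because $\psi(u_{1})=0$. By (\ref{choosec}), $N(1-\Delta)=\eps$ and $N\Delta/\rho=1-\eps$. Thus $q_{*}$ is the density of a member of $\M_{\eps}$.

The relative entropy $\int p\ln(p/q_{*})$ equals $D(\eps)$, and it is positive because $q_{*}\ne p$. Every level $\alpha$ test is in particular a test of $q_{*}$ against $p$. The remaining claims are Stein's lemma with its strong converse, and the fact that relative entropy cannot increase when the data are reduced to the outcome of the test~\cite{ct}.
\end{proof}

The distribution $P$ used to construct $\ell$ may be taken from earlier data. A poor choice loses power but leaves the level intact.

For the Gumbel law and $\eps=1$, put $w=u_{1}^{a}$. The condition $\psi(u_{1})=0$ becomes $e^{w}=1+aw$, and
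\begin{equation}
D(1)=w-1+e^{-w}-\Big(1-\frac1a\Big)\int_{0}^{w}\frac{1-e^{-x}}x\,dx. \label{D1}
\end{equation}
For $\alpha=\beta=0.05$ the right side of (\ref{necessary}) is 2.65. This gives the last column of Table~\ref{sizes}.

\subsection{Small anomalous fractions}

We now let $\eps$ decrease as the sample grows. The density $p$ need no longer have a single maximum. We assume that it is continuous and positive on $(0,\infty)$, strictly increasing near 0 and strictly decreasing for large $u$. For small $c$, the equation $p=c$ then has two solutions $u_{-}(c)<u_{+}(c)$. We also assume that
\begin{equation}
\begin{gathered}
p(u)\sim aCu^{a-1}\quad(u\to0)\quad\text{with }a>1,\\
u_{+}(c/2)/u_{+}(c)\to1\quad(c\to0).
\end{gathered} \label{tails}
\end{equation}
The first condition describes a deep tail $\Pr(X>x)\sim Ce^{-x/\Lambda}$ with $\Lambda=\lambda/a$. The second says that the shallow edge falls faster than any exponential; since $u_{+}$ is monotone, it makes $u_{+}$ slowly varying. These assumptions hold for any finite mixture of Gumbel laws whose scales are below $\lambda$.

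In this subsection $c=c(\eps)$ is defined by $\int\min(p,c)\,du=\eps$. Let $Z_{t}$ be the sum of a Poisson number, with mean $t$, of independent standard exponential variables. For $t>\ln(1/\alpha)$, define $z_{t}>0$ and $\pi(t)$ by
\[
\Pr(Z_{t}\le z_{t})=\alpha,\qquad \pi(t)=\Pr(Z_{t/a}\le az_{t}).
\]
By the law of large numbers, $\pi(t)\to1$ as $t\to\infty$.

The test is an instance of (\ref{T}). Given $t$ and a small $\gamma>0$, take
\begin{equation}
j=\lceil\gamma n\eps\rceil,\qquad \phi(x)=\ln_{+}\frac{t}{n\eps x}, \label{tailtest}
\end{equation}
where $\ln_{+}=\max(\ln,0)$. Let $T_{0}=\sum_{l=1}^{K-j}\phi(V_{l})$, where $K$ is binomial with parameters $(n,\eps)$ and an empty sum is zero. Reject if $T<\zeta$, where $\zeta$ is the largest number with $\Pr(T_{0}<\zeta)\le\alpha$. By Theorem~\ref{exact}, this test has level $\alpha$ for every $n$. It uses neither the position nor the normalization of the ordinary tail.

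\begin{theorem}\label{sharp}
Let $n\to\infty$ and $\eps\to0$ with $ncu_{-}\to t>\ln(1/\alpha)$. In this limit
\begin{equation}
\eps\sim(aC)^{1/a}\,u_{+}(c)\,\Big(\frac tn\Big)^{1-1/a}. \label{rate}
\end{equation}
No sequence of level $\alpha$ tests has limiting power greater than $\pi(t)$, even if it is designed with full knowledge of $P$. The limiting power of the test (\ref{tailtest}) is arbitrarily close to $\pi(t)$ when $\gamma$ is small enough.
\end{theorem}

\begin{proof}
Karamata's theorem~\cite{bgt} gives $\int_{0}^{c}u_{+}(y)\,dy\sim cu_{+}(c)$. Integrating over level sets of $p$, we find
\begin{equation}
\begin{gathered}
\eps=\int_{0}^{c}[u_{+}(y)-u_{-}(y)]\,dy\sim cu_{+},\\
P(U>u_{+})=\int_{0}^{c}[u_{+}(y)-u_{+}(c)]\,dy=o(\eps).
\end{gathered} \label{karamata}
\end{equation}
Together with $c\sim aCu_{-}^{a-1}$ and $ncu_{-}\to t$, this gives (\ref{rate}). It also gives $n\eps\sim tu_{+}/u_{-}\to\infty$.

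\emph{No test does better.} Put $\delta=\int_{0}^{u_{-}}(c-p)\,du$. Let $Q$ have density $c/(1+\delta)$ on $(0,u_{-})$ and $p/(1+\delta)$ elsewhere. The function equal to $c$ on $(0,u_{+})$ and to $p$ beyond is nonincreasing, and its integral is $\eps+\delta$. After division by $1+\delta$, it lies below the density of $Q$ and has mass at least $\eps$. Hence $Q\in\M_{\eps}$.

The densities of $P$ and $Q$ are proportional outside $(0,u_{-})$. The points $x_{i}=U_{i}/u_{-}$ that fall in $(0,1)$ are therefore a sufficient statistic for this pair. Their intensity converges in $L^{1}(0,1)$ to $t$ under $Q$, and to $tx^{a-1}$ under $P$. Each event falls in $(0,1)$ with vanishing probability, so the point processes converge in total variation to Poisson processes with these intensities.

The likelihood ratio of the second Poisson process to the first is
\[
e^{t(1-1/a)}e^{-(a-1)Z},\qquad Z=\sum_{i}\ln(1/x_{i}).
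\]
By the Neyman--Pearson lemma, the most powerful test rejects for small $Z$. Under the first process $Z$ is distributed as $Z_{t}$, and under the second as $Z_{t/a}/a$. The maximal power is thus $\pi(t)$. It is continuous in $\alpha$, so the bound carries over to the limiting power of any sequence of tests.

\emph{The test (\ref{tailtest}) attains the bound.} Take $\gamma$ so small that $(1-\gamma)t>\ln(1/\alpha)$. Each $\phi(V_{l})$ is nonzero with probability $t/(n\eps)$, and is then standard exponential. Since $(K-j)/(n\eps)\to1-\gamma$ in probability, $T_{0}$ converges in distribution to $Z_{(1-\gamma)t}$. The distribution function of the limit is continuous and strictly increasing on $(0,\infty)$, so $\zeta\to z_{(1-\gamma)t}$.

Under $P$, Markov's inequality and (\ref{karamata}) give
\[
\Pr(U_{*}>u_{+})\le nP(U>u_{+})/j\to0 .
\]
When $U_{*}\le u_{+}$, we have $T\le\sum_{i}\ln_{+}(v/U_{i})$ with $v=tu_{+}/(n\eps)\sim u_{-}$. By the Poisson limit above, this sum converges in distribution to $Z_{t/a}/a$. The limiting power is therefore at least $\Pr(Z_{t/a}<az_{(1-\gamma)t})$, which tends to $\pi(t)$ as $\gamma\to0$.
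\end{proof}

For Gumbel showers $C=1$ and $u_{+}\sim(\ln\frac1c)^{1/a}$. The fraction that can be excluded with optimal power $\pi(t)$ is then
\begin{equation}
\eps\sim\big[(a-1)\ln n\big]^{1/a}\,\Big(\frac tn\Big)^{1-1/a}. \label{gumbelrate}
\end{equation}

The bound (\ref{floor}) behaves very differently. It is attained by a fixed delay together with a background concentrated at the anomalous mean, so the mean and variance alone cannot improve on it. For Gumbel showers it stays at $\pi^{2}/(6a^{2})$. Table~\ref{fractions} compares it with the range limit at finite $n$.

\begin{table}[tb]
\centering
\begin{tabular}{c|cc|c}
\hline
$a$ & range, $n=10^{3}$ & range, $n=10^{4}$ & two moments, $n=\infty$\\
\hline
1.75 & 0.61 & 0.27 & 0.54\\
2 & 0.31 & 0.12 & 0.41\\
3 & 0.065 & 0.016 & 0.18\\
4 & 0.030 & 0.006 & 0.10\\
\hline
\end{tabular}
\caption{Upper limits on the anomalous fraction for Gumbel showers. The middle columns bound the median of the 95\% limit (\ref{range}) on $K/n$. They follow from (\ref{rangepower}) with $q\sum_{k<n}1/k=\ln2$. The last column is (\ref{floor}).}
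\label{fractions}
\end{table}

One may suspect that an exact simulation of the anomalous showers would allow much smaller fractions to be reached. For $\lambda\ge2\Lambda$ it would not.

\begin{proposition}\label{templates}
Assume (\ref{tails}) with $a\ge2$. Suppose that both $p$ and the anomalous density $g$ are known exactly, with $g$ bounded and $\int_{1}^{\infty}g^{2}/p<\infty$. Let
\[
n=o\big(\eps^{-a/(a-1)}\big)\quad\text{if }a>2,\qquad n=o\big(\eps^{-2}/\ln\tfrac1\eps\big)\quad\text{if }a=2 .
\]
Then every test of $q=(1-\eps)p+\eps g$ against $p$ has $\liminf(\alpha+\beta)\ge1$.
\end{proposition}

\begin{proof}
Use $(\sqrt q-\sqrt p)^{2}\le|q-p|$ for $u<s$, and $(\sqrt q-\sqrt p)^{2}\le(q-p)^{2}/p$ for $u>s$. This gives
\[
\int(\sqrt q-\sqrt p)^{2}\,du=O(\eps s)+O(\eps^{2})\Big(1+\int_{s}^{1}u^{1-a}\,du\Big).
\]
With $s=\eps^{1/(a-1)}$, the right side is $O(\eps^{a/(a-1)})$ for $a>2$ and $O(\eps^{2}\ln\frac1\eps)$ for $a=2$. In both cases it is $o(1/n)$. The Hellinger affinity of the two samples then tends to 1, and their total variation distance tends to 0.
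\end{proof}

The density $g$ is bounded when the interaction length is exactly $\lambda$ and $\E e^{Y/\lambda}<\infty$. Comparison with (\ref{rate}) shows that exact simulations then gain at most a slowly varying factor in exposure. For Gumbel showers with $a>2$, this factor is $O\big((\ln\frac1\eps)^{1/(a-1)}\big)$.

\section{Discussion}

A fluorescence detector can test for strongly interacting neutrinos without any model of what follows their first collision. Four points matter in practice.

\begin{itemize}
\item \emph{Exclusion and discovery.} The limits of Section~2.2 need only $\lambda$ and the acceptance. They apply equally to other primaries with a long interaction length. A discovery necessarily requires some knowledge of the ordinary showers, since an arbitrary background can imitate any signal. If $P$ is known, failure to reject is evidence for new physics, with false alarm probability $\beta$. For small fractions an envelope is enough. The second half of the proof of Theorem~\ref{sharp} uses only upper bounds on the two tails of $P$, so it covers every composition whose tails are no heavier.

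\item \emph{Geometry.} Events with different impact parameters and fields of view can be combined in Theorem~\ref{exact}, each with its own acceptance. The long atmospheric paths seen from orbit are valuable because the evidence comes mostly from the absence of deep maxima. The limits refer to recorded events. Converting them to an incident flux requires the relative exposure for the two kinds of primary.

\item \emph{Dependence on air density.} Particle decays and the Landau--Pomeranchuk--Migdal effect can make the delay depend on where the shower starts. Suppose that $A\equiv1$ and that, with all other random quantities fixed, $X$ increases with $X_{1}$ at a rate of at least $1-\eta$. Then $\Pr(X>x+s)\ge e^{-s/((1-\eta)\lambda)}\Pr(X>x)$ for $s\ge0$. This is (\ref{star}) with $\lambda$ replaced by $(1-\eta)\lambda$. Theorem~\ref{exact} uses nothing else, so the tests (\ref{range}), (\ref{half}) and (\ref{tailtest}) remain valid after this replacement.

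\item \emph{Limitations.} The numbers in the tables refer to the Gumbel benchmark with full acceptance. For the broadest proton-like distribution in Table~\ref{sizes}, our guarantee requires 150 events, which is more than the estimate of ref.~\cite{dkbw} for its specific model. A specific model can also help when $\lambda\le\Lambda$, where the model-independent method has no power. We have analysed no data. The Auger event list is public~\cite{auger26}, and the limits can be applied to it once the acceptance of each event is specified.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{auger14} A.~Aab {\em et al.} (Pierre Auger Collaboration), Phys. Rev. D {\bf 90} (2014) 122005.
\bibitem{auger26} A.~Abdul Halim {\em et al.} (Pierre Auger Collaboration), arXiv:2605.12598.
\bibitem{poemma} L.~A.~Anchordoqui {\em et al.}, {\em Performance and science reach of POEMMA for ultrahigh-energy particles}, arXiv:1907.03694.
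\bibitem{dkbw} G.~Domokos, S.~Kovesi-Domokos, W.~S.~Burgett and J.~Wrinkle, {\em Signatures of precocious unification in orbiting detectors}, hep-ph/0011156.
\bibitem{kp} M.~Kachelriess and M.~Pl\"umacher, {\em Ultrahigh energy neutrino interactions and weak-scale string theories}, astro-ph/0005309.
\bibitem{anch} L.~Anchordoqui {\em et al.}, {\em Extensive air showers with TeV-scale quantum gravity}, hep-ph/0011097.
\bibitem{jain} A.~Jain, P.~Jain, D.~W.~McKay and J.~P.~Ralston, {\em Neutrino-induced giant air showers in large extra dimension models}, hep-ph/0011310.
\bibitem{art} M.~Ahlers, A.~Ringwald and H.~Tu, {\em Cosmic rays at ultra high energies (Neutrinos!)}, astro-ph/0506698.
\bibitem{augerxs} P.~Abreu {\em et al.} (Pierre Auger Collaboration), Phys. Rev. Lett. {\bf 109} (2012) 062002.
\bibitem{sp} N.~Shaham and T.~Piran, {\em Implications of the UHECRs penetration depth measurements}, arXiv:1204.1488.
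\bibitem{yellin} S.~Yellin, Phys. Rev. D {\bf 66} (2002) 032005.
\bibitem{lt} T.~Lewis and J.~W.~Thompson, J. Appl. Probab. {\bf 18} (1981) 76.
\bibitem{bart} J.~Bartoszewicz, Statist. Probab. Lett. {\bf 4} (1986) 285.
\bibitem{acj} E.~Arias-Castro and H.~Jiang, {\em Extending the Patra-Sen approach to estimating the background component in a two-component mixture model}, arXiv:2106.13925.
\bibitem{ps} R.~K.~Patra and B.~Sen, {\em Estimation of a two-component mixture model with applications to multiple testing}, arXiv:1204.5488.
\bibitem{wr} H.~Wang and A.~Ramdas, {\em E-values and sequential power-one tests for monotonicity and unimodality}, arXiv:2604.20612.
\bibitem{huber} P.~J.~Huber, Ann. Math. Statist. {\bf 36} (1965) 1753.
\bibitem{sr} A.~Saha and A.~Ramdas, {\em Huber-robust likelihood ratio tests for composite nulls and alternatives}, IEEE Trans. Inform. Theory (2025); see also arXiv:2611.02130.
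\bibitem{hill} B.~M.~Hill, Ann. Statist. {\bf 3} (1975) 1163.
\bibitem{ct} T.~M.~Cover and J.~A.~Thomas, {\em Elements of Information Theory}, 2nd ed. (Wiley, 2006).
\bibitem{bgt} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels, {\em Regular Variation} (Cambridge University Press, 1987).
\end{thebibliography}

\end{document}
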